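\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Eigenvalues over Cayley--Dickson and real alternative algebras:\\ existence theorems and the split exceptions}
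\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Wood asserts that every square quaternionic matrix has a left eigenvalue. We settle the corresponding existence problem for two classes of real algebras. First, we prove that every square matrix over the octonions, the sedenions or any later algebra of the Cayley--Dickson sequence has a left and a right eigenvalue. If the algebra has dimension $2^k\ge16$, then both spectra meet every translate of one fixed quaternion subalgebra. Hence they have dimension at least $2^k-4$, and this bound is attained. Second, we determine the finite dimensional real alternative algebras over which every square matrix has a left eigenvalue. The exceptions are exactly the algebras whose semisimple quotient is a direct sum of copies of the real numbers, the split quaternions and the split octonions.

\medskip

\begin{footnotesize}
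\noindent\emph{Keywords}: Left and right eigenvalues; Cayley--Dickson algebras; Alternative algebras; Clifford modules; Zero divisors

\noindent\emph{2020 AMS Subject Classification}: 15A18, 15B33, 17A20, 17D05, 15A66
\end{footnotesize}
\end{abstract}


\section{Introduction}

The fundamental theorem of algebra provides every complex square matrix with an eigenvalue. When the entries of a matrix $M$ belong to a noncommutative real algebra $\alg$, there are two eigenvalue equations,
\begin{equation}\label{intro:eq}
Mv=\lambda v \qquad\text{and}\qquad Mv=v\lambda \qquad (v\in\alg^n\setminus\{0\},\ \lambda\in\alg),
\end{equation}
whose solutions $\lambda$ are called \emph{left} and \emph{right eigenvalues} of $M$. The first question about them is whether they exist.

Over the quaternions $\HH$ the answer is affirmative. Right eigenvalues reduce to those of a complex matrix of double order (see \cite{Lee,Bre}). Left eigenvalues were obtained by Wood \cite{Wood} through the following topological argument. If $\lambda I_n-M$ were invertible for every $\lambda\in\HH$, then the map $\lambda\longmapsto\lambda I_n$ from $S^3$ to $\GL(n,\HH)$ would be null-homotopic, whereas it represents $n$ times a generator of $\pi_3(\GL(n,\HH))$. We refer to \cite{Zh,HuSo,MaPe} for later developments.

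Much less has been established beyond the quaternions. Let $\alg_0=\RR$, $\alg_1=\CC$, $\alg_2=\HH$, $\alg_3=\OO$, $\alg_4,\ldots$ be the Cayley--Dickson sequence, so that $\OO$ is the algebra of octonions and $\alg_4$ that of sedenions. The study of \eqref{intro:eq} over $\OO$ has concentrated on Hermitian matrices of small order (see, e.g., \cite{DrMa,Tian}). For general matrices, Chapman and Vishkautsan \cite{ChVi} proved that every $2\times2$ octonionic matrix has a left eigenvalue. Very recently, Chapman, Levin and Vishkautsan \cite{ChLeVi} proved that every such matrix has a right eigenvalue. Both proofs turn \eqref{intro:eq} into a quadratic equation in one octonionic unknown, a step which is special to order two. We know of no valid existence theorem for arbitrary matrices of order $n\ge3$ over $\OO$, or of order $n\geq2$ over $\alg_k$ with $k\ge4$. The preprint \cite{Pre} does state that eigenvalues over Cayley--Dickson algebras can always be found among the complex numbers, but for left eigenvalues that statement is false (see Remark \ref{R:complex}).

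Our first goal is to solve the existence problem for all $k$ and $n$. We disregard the matrix structure and treat $M$ as an operator on the real vector space $\alg_k^n$. Once this is done, the octonions can be handled by Wood's argument with $S^7$ in place of $S^3$. The real difficulty begins at $k=4$. The unit sphere of $\alg_k$ then contains zero divisors, so it does not define a family of invertible operators. The spheres of the standard subalgebras $\HH$ and $\OO$ do define such families, but their Clifford invariants vanish (see Remark \ref{R:balanced}). We use instead the quaternion subalgebra
\[
H_k=\mathrm{span}\{1,i,\ell,i\ell\},
\]
where $\ell$ is the imaginary unit adjoined in the \emph{last} doubling. Left multiplication by its three imaginary units makes $\alg_k$ a Clifford module, and
\begin{equation}\label{intro:trace}
\tr(\Le_i\Le_\ell\Le_{i\ell})=2^k-8 .
\end{equation}
This number vanishes only for the octonions. We deduce in Theorem \ref{T:CD} that \emph{every square matrix over $\alg_k$, $k\geq2$, has a left and a right eigenvalue, and for $k\ge4$ it has eigenvalues of both kinds in every translate of $H_k$.} In particular, for $k\ge4$ the two spectra are unbounded algebraic sets of dimension at least $2^k-4$. This bound is attained, and no subspace of dimension three can replace $H_k$. The same method applies to monic polynomial eigenvalue problems of any degree.

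Our second goal is to find the exact range of Wood's theorem among the finite dimensional real alternative algebras. This class contains all associative algebras, in particular the Clifford algebras, as well as the octonions and their split form $\OO_s$. We prove in Theorem \ref{T:alt} that \emph{every square matrix over such an algebra has a left eigenvalue if and only if the algebra has a simple quotient other than}
\[
\RR,\qquad M_2(\RR),\qquad \OO_s .
\]
In each exceptional case we exhibit a $4\times4$ matrix without left eigenvalues. Thus the theorem fails for the split quaternions $M_2(\RR)$ and for the split octonions, although it holds for $M_m(\RR)$ whenever $m\ge3$. For right eigenvalues over alternative algebras our answer is incomplete: we do not decide the case of $\OO_s$ (see Proposition \ref{P:right}).

The material is arranged in five further sections. Section \ref{S:prel} fixes the notation and collects the algebraic facts that we need. In Section \ref{S:top} we recall the classical obstruction to extending a family of invertible operators from a sphere to a ball. Section \ref{S:CD} deals with Cayley--Dickson algebras and Section \ref{S:alt} with alternative algebras. The Appendix contains the computation of the integrals used in Section \ref{S:top}, so that no knowledge of homotopy groups is required for the main theorems.


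\section{Preliminaries: real algebras and their spectra}\label{S:prel}

In the whole paper,
\begin{center}
\emph{algebras are real and finite dimensional, and have a unity $1\neq0$.}
\end{center}
They are not assumed to be associative. The symbols $\End$, $\GL$, $\det$ and $\tr$ always refer to real vector spaces.

\subsection{Left and right spectra}

Let $\alg$ be an algebra and let $\lambda\in\alg$. We denote by $\Le_\lambda$ and $\Ri_\lambda$ the operators of left and right multiplication by $\lambda$, acting on $\alg$ or, componentwise, on $\alg^n$. A matrix $M=(m_{ab})\in M_n(\alg)$ defines an operator $\T_M\in\End(\alg^n)$ by
\[
(\T_Mv)_a:=\sum_{b=1}^n m_{ab}v_b .
\]
Without associativity, $\T_M$ need not commute with the $\Le_\lambda$'s or with the $\Ri_\lambda$'s, so we work in the whole of $\End(\alg^n)$. The same passage to the underlying real space is used in \cite{GhRe} for operator semigroups over alternative algebras.

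\begin{Def}
The \emph{left spectrum} and the \emph{right spectrum} of $\T\in\End(\alg^n)$ are the real algebraic sets
\[
\sigma_L(\T):=\{\lambda\in\alg:\det(\T-\Le_\lambda)=0\},\qquad
\sigma_R(\T):=\{\lambda\in\alg:\det(\T-\Ri_\lambda)=0\}.
\]
For $M\in M_n(\alg)$ we write $\sigma_L(M):=\sigma_L(\T_M)$ and $\sigma_R(M):=\sigma_R(\T_M)$. These are the sets of left and right eigenvalues of $M$ in the sense of \eqref{intro:eq}.
\end{Def}

\begin{Lem}\label{L:quotient}
Let $\pi:\alg\lra S$ be a surjective homomorphism of algebras and let $M\in M_n(\alg)$. If $\pi(M)$ has a left (resp. right) eigenvalue, then so does $M$.
\end{Lem}

\begin{proof}
Choose $\lambda\in\alg$ with $\pi(\lambda)\in\sigma_L(\pi(M))$. The operator $\T_M-\Le_\lambda$ preserves $(\ker\pi)^n$ and induces a singular operator on the quotient $S^n$. Hence its determinant is zero. The argument for right eigenvalues is the same.
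\end{proof}

\subsection{Cayley--Dickson algebras}

Let $\alg_0:=\RR$, with trivial conjugation. For $k\ge1$, the algebra $\alg_k$ is the space $\alg_{k-1}\oplus\alg_{k-1}$ with
\begin{equation}\label{eq:CD}
(q,r)(s,t):=(qs-\bar t\,r,\ tq+r\bar s),\qquad \overline{(s,t)}:=(\bar s,-t).
\end{equation}
We identify $s$ with $(s,0)$ and put $\ell:=(0,1)$, so that $(s,t)=s+t\ell$. The imaginary unit of $\alg_1=\CC\subseteq\alg_k$ is denoted by $i$. We give $\alg_k=\RR^{2^k}$ and $\alg_k^n$ their standard inner products. The following identities are well known (see \cite{Mor,BDI}):
\begin{equation}\label{eq:basic}
\overline{xy}=\bar y\,\bar x,\qquad x+\bar x=2\langle x,1\rangle,\qquad x\bar x=|x|^2,\qquad \langle ax,y\rangle=\langle x,\bar a y\rangle .
\end{equation}
An element $x$ is \emph{pure} if $\bar x=-x$. In that case $x^2=-|x|^2$ and $\Le_x$ is skew-symmetric. For pure $x$ and $y$ it follows that
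\begin{equation}\label{eq:cross}
xy=-\langle x,y\rangle+x\times y,\qquad\text{where } x\times y:=\tfrac12(xy-yx)\ \text{is pure}.
\end{equation}
If $k\ge1$, every element of $\alg_k$ lies in a subalgebra isomorphic to $\CC$, so its powers are unambiguous. Denoting by $\mathsf C$ the componentwise conjugation of $\alg_k^n$, we also have
\begin{equation}\label{eq:LR}
\Ri_\lambda=\mathsf C\,\Le_{\bar\lambda}\,\mathsf C .
\end{equation}

\begin{Lem}\label{L:i}
Let $k\ge1$ and let $x\in\alg_k$.
\begin{itemize}
\item[$(\mathrm{i})$] We have $i(ix)=(xi)i=-x$.
\item[$(\mathrm{ii})$] The products $i(xi)$ and $(ix)i$ have a common value $\theta(x)$, and the operator $\theta\in\End(\alg_k)$ has trace $2^k-4$.
\end{itemize}
\end{Lem}

\begin{proof}
Part $(\mathrm i)$ is clear for $k=1$. For $k\geq2$, formula \eqref{eq:CD} gives $i(s,t)=(is,ti)$, so $i(ix)=-x$ by induction. The other identity follows by conjugation.

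If $x\in\mathrm{span}\{1,i\}$, both products in $(\mathrm{ii})$ equal $-x$. If $x$ is orthogonal to $1$ and $i$, then $xi=-ix$ by \eqref{eq:cross}, and both products equal $x$ by $(\mathrm i)$. Therefore $\tr\theta=-2+(2^k-2)$.
\end{proof}

\subsection{Alternative algebras}

An algebra is \emph{alternative} if the associator $(xy)z-x(yz)$ is an alternating function of $x,y,z$. We need the following structure theorem, which goes back to Zorn (see \cite[Chapter III]{Sch}).

\begin{Thm}\label{T:Zorn}
An alternative algebra $\alg$ has a largest nilpotent ideal $N$, and the quotient $\alg/N$ is a direct sum of simple ideals. Each of them is isomorphic to one of
\[
M_m(\RR),\quad M_m(\CC),\quad M_m(\HH)\quad(m\ge1),\qquad \OO,\quad\OO_s,\quad\OO\otimes_\RR\CC .
\]
\end{Thm}

We call these ideals the \emph{simple quotients} of $\alg$. The algebra $\OO_s$ of split octonions consists of the vector matrices with $\alpha,\beta\in\RR$ and $u,v\in\RR^3$, multiplied by the rule
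\[
\begin{pmatrix}\alpha&u\\v&\beta\end{pmatrix}
\begin{pmatrix}\alpha'&u'\\v'&\beta'\end{pmatrix}
=\begin{pmatrix}\alpha\alpha'+u\cdot v'&\alpha u'+\beta'u-v\times v'\\
\alpha'v+\beta v'+u\times u'&\beta\beta'+v\cdot u'\end{pmatrix}.
\]
Let $S$ be either $M_2(\RR)$ or $\OO_s$, and let $e\in S$ be the diagonal matrix with entries $1,0$. Separating the diagonal from the off-diagonal part, we can write every $\lambda\in S$ as
\begin{equation}\label{eq:Peirce}
\lambda=\alpha e+\beta(1-e)+w,\qquad\text{with }\ \alpha,\beta\in\RR,\quad ew+we=w,\quad w^2\in\RR1 .
\end{equation}


\section{Families of invertible operators on spheres}\label{S:top}

The facts in this section are classical. The invariant that we use is the integral form of the class attached to a Clifford module by Atiyah, Bott and Shapiro \cite{ABS}. We assume that
\begin{center}
\emph{$E$ is a finite dimensional Euclidean space and $p\geq3$ is odd.}
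\end{center}

Given a smooth map $g$ from a manifold into $\GL(E)$, put $\vartheta:=g^{-1}\de g$ and consider the $p$-form
\[
\omega(g)(v_1,\ldots,v_p):=\sum_{\sigma}\sgn(\sigma)\tr\big(\vartheta(v_{\sigma(1)})\cdots\vartheta(v_{\sigma(p)})\big),
\]
that is, $\omega(g)=\tr(\vartheta^p)$. This form is closed. Indeed, $\de\vartheta=-\vartheta^2$ gives $\de(\vartheta^p)=-\vartheta^{p+1}$, and $\tr(\vartheta^{p+1})=0$ because a cyclic permutation of an even number of letters is odd.

\begin{Def}
For a smooth map $g:S^p\lra\GL(E)$ we set $\nu(g):=\int_{S^p}\omega(g)$.
\end{Def}

The number $\nu$ is additive with respect to direct sums and vanishes on constant maps. Moreover, $\nu(g\circ\varphi)=\deg(\varphi)\,\nu(g)$ for every smooth $\varphi:S^p\lra S^p$.

\begin{Prop}\label{P:obstruction}
Let $g:S^p\lra\GL(E)$ be smooth, with $\nu(g)\ne0$, and let $B$ be the closed unit ball of $\RR^{p+1}$. Let $G:B\lra\End(E)$ be a continuous map such that
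\begin{equation}\label{eq:Rouche}
\|G(x)-g(x)\|<\|g(x)^{-1}\|^{-1}\qquad\forall x\in S^p .
\end{equation}
Then $G(x)$ is singular for some $x\in B$.
\end{Prop}

\begin{proof}
Suppose that $G$ takes values in $\GL(E)$. This property and \eqref{eq:Rouche} are stable under small uniform perturbations, so we may assume that $G$ is smooth. Stokes' theorem on $B$ gives $\nu(G|_{S^p})=0$. By \eqref{eq:Rouche}, the operator $(1-t)g(x)+tG(x)$ is invertible for $(x,t)\in S^p\times[0,1]$. Stokes' theorem on this cylinder gives $\nu(g)=\nu(G|_{S^p})=0$, a contradiction.
\end{proof}

We call $\mathsf E_1,\ldots,\mathsf E_p\in\End(E)$ a \emph{Clifford system} if $\mathsf E_a^2=-\Id$ and $\mathsf E_a\mathsf E_b=-\mathsf E_b\mathsf E_a$ for $a\ne b$. The next lemma is proved in the Appendix.

\begin{Lem}\label{L:integrals}
We have the following three formulas.
\begin{itemize}
\item[$(\mathrm{i})$] If $\mathsf E_1,\ldots,\mathsf E_p$ is a Clifford system and $g(x):=x_0\Id+\sum_{a=1}^px_a\mathsf E_a$, then $g$ is invertible on $S^p$ and
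\[
\nu(g)=p!\,\vol(S^p)\,\tr(\mathsf E_1\cdots\mathsf E_p).
\]
\item[$(\mathrm{ii})$] For $h\in S^3\subset\HH$, let $\Ad(h)$ be the operator $y\longmapsto hyh^{-1}$ on the space $\RR^3$ of pure quaternions. Then $\nu(\Ad)=-48\vol(S^3)$.
\item[$(\mathrm{iii})$] For $d\ge1$, the map $x\longmapsto x^d$ of the unit sphere of $\HH$ or of $\OO$ into itself has degree $d$.
\end{itemize}
\end{Lem}


\section{Eigenvalues over Cayley--Dickson algebras}\label{S:CD}

In this section we assume that
\begin{center}
\emph{$k\ge2$, and $\ell$ is the unit adjoined in passing from $\alg_{k-1}$ to $\alg_k$.}
\end{center}
The subspace $H_k:=\CC\oplus\CC\ell$ of $\alg_k$ is the Cayley--Dickson double of $\CC$, hence a subalgebra isomorphic to $\HH$. Subalgebras of this type were used by Moreno \cite{Mor} in his study of zero divisors. What we need is the trace of the Clifford system that $H_k$ defines.

\begin{Lem}\label{L:trace}
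The operators $\Le_i,\Le_\ell,\Le_{i\ell}\in\End(\alg_k)$ form a Clifford system, and
\[
\tr(\Le_i\Le_\ell\Le_{i\ell})=2^k-8 .
\]
\end{Lem}

\begin{proof}
Write $\mathsf I,\mathsf J,\mathsf K$ for the three operators. By \eqref{eq:CD}, for $s,t\in\alg_{k-1}$,
\[
\mathsf I(s,t)=(is,\ ti),\qquad \mathsf J(s,t)=(-\bar t,\ \bar s),\qquad \mathsf K(s,t)=(-\bar t\,i,\ i\bar s).
\]
Clearly $\mathsf J^2=-\Id$. Lemma \ref{L:i}$(\mathrm i)$, applied in $\alg_{k-1}$, gives
\[
\mathsf I^2(s,t)=(i(is),(ti)i)=-(s,t),\qquad \mathsf K^2(s,t)=((si)i,i(it))=-(s,t).
\]
For the mixed products we find
\begin{align*}
\mathsf I\mathsf J(s,t)&=(-i\bar t,\ \bar s\,i), & \mathsf J\mathsf I(s,t)&=(i\bar t,\ -\bar s\,i),\\
\mathsf J\mathsf K(s,t)&=(si,\ it), & \mathsf K\mathsf J(s,t)&=(-si,\ -it),\\
\mathsf I\mathsf K(s,t)&=(-\theta(\bar t),\ \theta(\bar s)), & \mathsf K\mathsf I(s,t)&=(\theta(\bar t),\ -\theta(\bar s)),
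\end{align*}
where $\theta\in\End(\alg_{k-1})$ is the operator of Lemma \ref{L:i}$(\mathrm{ii})$. So the three operators anticommute. Finally,
\[
\mathsf I\mathsf J\mathsf K(s,t)=\mathsf I(si,it)=(\theta(s),\theta(t)),
\]
and the trace of this operator is $2(2^{k-1}-4)$.
\end{proof}

For $k=3$ the trace is zero, and we use the whole algebra instead of $H_3$.

\begin{Lem}\label{L:oct}
If $e_1,\ldots,e_7$ is an orthonormal basis of the pure octonions, then $\Le_{e_1},\ldots,\Le_{e_7}\in\End(\OO)$ form a Clifford system, and $\tr(\Le_{e_1}\cdots\Le_{e_7})\ne0$.
\end{Lem}

\begin{proof}
Since $\OO$ is alternative, $\Le_x^2=-|x|^2\Id$ for every pure $x$. Polarization gives the first assertion. Consider the $64$ ordered products of distinct operators among $\Le_{e_1},\ldots,\Le_{e_6}$, including the empty one. Each nonempty product anticommutes with one of these six operators, so it has trace zero. It follows that the $64$ products are orthogonal and non-isotropic for the form $\tr(\mathsf X\mathsf Y)$. Hence they are a basis of $\End(\OO)$. The invertible operator $\Le_{e_1}\cdots\Le_{e_7}$ commutes with all of them, and is therefore a nonzero multiple of $\Id$.
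\end{proof}

\begin{Rem}\label{R:balanced}
It is essential that $H_k$ contains the last unit $\ell$. Indeed, if $x\in\alg_{k-1}$, then $x(s,t)=(xs,tx)$. By \eqref{eq:LR}, for pure $x_1,\ldots,x_p\in\alg_{k-1}$ and odd $p$, the operators $\Le_{x_1}\cdots\Le_{x_p}$ and $\Ri_{x_1}\cdots\Ri_{x_p}$ have opposite traces on $\alg_{k-1}$. Thus $\Le_{x_1}\cdots\Le_{x_p}$ has trace zero on $\alg_k$.
\end{Rem}

Let us put
\[
V_k:=H_k\quad\text{if }k\ne3,\qquad V_3:=\OO .
\]
We first treat a nonlinear problem. It includes every monic matrix polynomial, whatever the position of the coefficients and of the brackets in the terms of lower degree.

\begin{Prop}\label{P:nonlinear}
Let $n,d\ge1$, let $\mu\in\alg_k$ and let $\mathsf F:\alg_k\lra\End(\alg_k^n)$ be a continuous map with $\|\mathsf F(\lambda)\|=o(|\lambda|^d)$ as $|\lambda|\to\infty$. Then there exist $\lambda,\lambda'\in\mu+V_k$ such that the operators
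\[
\Le_{\lambda^d}-\mathsf F(\lambda)\qquad\text{and}\qquad \Ri_{(\lambda')^d}-\mathsf F(\lambda')
\]
are singular.
\end{Prop}

\begin{proof}
Identify $V_k$ with $\RR^{p+1}$, where $p=3$ or $p=7$, by means of the basis $1,i,\ell,i\ell$ or $1,e_1,\ldots,e_7$. Let $E:=\alg_k^n$. By Lemmas \ref{L:trace}, \ref{L:oct} and \ref{L:integrals}$(\mathrm i)$, the map $x\longmapsto\Le_x$ sends $S^p$ into $\GL(E)$ and has nonzero invariant $\nu$. By Lemma \ref{L:integrals}$(\mathrm{iii})$, the same is true of $g(x):=\Le_{x^d}$.

For $r>0$ and $x$ in the closed unit ball of $V_k$, define
\[
G_r(x):=r^{-d}\big(\Le_{(\mu+rx)^d}-\mathsf F(\mu+rx)\big)=\Le_{(x+\mu/r)^d}-r^{-d}\,\mathsf F(\mu+rx).
\]
As $r\to\infty$, the maps $G_r$ converge to $g$ uniformly on $S^p$. Hence \eqref{eq:Rouche} holds for large $r$, and Proposition \ref{P:obstruction} yields a point $x$ at which $G_r(x)$ is singular. We take $\lambda:=\mu+rx$.

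To obtain $\lambda'$, apply what we have just proved to $\bar\mu$ and to the map $\lambda\longmapsto\mathsf C\,\mathsf F(\bar\lambda)\,\mathsf C$. Then use \eqref{eq:LR} and the invariance of $V_k$ under conjugation.
\end{proof}

We come to the first main result. Dimensions are understood in the sense of real semialgebraic sets.

\begin{Thm}\label{T:CD}
Let $k\ge2$, let $n\ge1$ and let $\T\in\End(\alg_k^n)$; for instance, $\T=\T_M$ with $M\in M_n(\alg_k)$.
\begin{itemize}
\item[$(\mathrm a)$] The sets $\sigma_L(\T)$ and $\sigma_R(\T)$ are nonempty.
\item[$(\mathrm b)$] If $k\ge4$, each of them meets $\mu+H_k$ for every $\mu\in\alg_k$. In particular, each of them is unbounded, has dimension at least $2^k-4$, and contains an element $\lambda\in H_k$ with $|\lambda|\le\|\T\|$.
\end{itemize}
\end{Thm}

\begin{proof}
Part $(\mathrm a)$ and the first assertion of $(\mathrm b)$ follow from Proposition \ref{P:nonlinear}, with $d=1$ and $\mathsf F$ constantly equal to $\T$. Thus, for $k\ge4$, the orthogonal projection onto $H_k^\perp$ maps each spectrum onto the whole of $H_k^\perp$, a space of dimension $2^k-4>0$. A linear map does not increase the dimension of a semialgebraic set (see \cite[Section 2.8]{BCR}), so we obtain the dimension bound as well as the unboundedness.

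If $\lambda\in H_k$, then \eqref{eq:basic} and Lemma \ref{L:trace} give $\Le_\lambda^*\Le_\lambda=\Le_{\bar\lambda}\Le_\lambda=|\lambda|^2\Id$. Hence $|\lambda v|=|\lambda||v|$ for all $v\in\alg_k^n$, and also $|v\lambda|=|\lambda||v|$ by conjugation. Therefore an eigenvalue in $H_k$ has modulus at most $\|\T\|$.
\end{proof}

Next we show that part $(\mathrm b)$ cannot be improved. The proof relies on the orthogonality of zero divisors to $1$ and $\ell$, which is known (see \cite{Mor,BDI}); we include the short argument.

\begin{Prop}\label{P:sharp}
Let $k\ge4$ and let $n\ge1$.
\begin{itemize}
\item[$(\mathrm a)$] Both spectra of the zero matrix in $M_n(\alg_k)$ have dimension exactly $2^k-4$.
\item[$(\mathrm b)$] If $V$ is a real subspace of $\alg_k$ with $\dim V\le3$, then some scalar matrix $cI_n$, $c\in\alg_k$, has no left eigenvalue in $V$.
\end{itemize}
\end{Prop}

\begin{proof}
The left spectrum of the zero matrix is $Z:=\{\lambda\in\alg_k:\Le_\lambda\text{ is singular}\}$, and its right spectrum is the conjugate set. Let $\lambda\in Z$ and write $\lambda=a+b\ell+(\alpha,\beta)$, with $a,b\in\RR$ and $\alpha,\beta$ pure in $\alg_{k-1}$. Since $\Le_\lambda-a\Id$ is skew-symmetric, we have $a=0$. Put $\mathsf X:=\Le_{(\alpha,\beta)}$. Formula \eqref{eq:CD} gives
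\[
\Le_\ell\mathsf X(s,t)=(\alpha\bar t+s\beta,\ \beta t-\bar s\alpha)=-\mathsf X\Le_\ell(s,t).
\]
Therefore $\Le_\lambda^2=-b^2\Id+\mathsf X^2$. As $\mathsf X^2$ is symmetric and nonpositive, $b=0$.

Now suppose that $\lambda\ne0$, and choose $x\ne0$ with $\lambda x=0$. Then $\bar x\bar\lambda=0$, so $\bar x\in Z$. By the previous step, $x=(\xi,\eta)$ with $\xi,\eta$ pure, and
\[
0=\lambda x=(\alpha\xi+\eta\beta,\ \eta\alpha-\beta\xi).
\]
By \eqref{eq:cross}, this amounts to
\begin{align*}
\alpha\times\xi-\beta\times\eta&=0, & \alpha\times\eta+\beta\times\xi&=0,\\
\langle\alpha,\xi\rangle+\langle\beta,\eta\rangle&=0, & \langle\alpha,\eta\rangle-\langle\beta,\xi\rangle&=0 .
\end{align*}
Let $\CC^m$, with $m:=2^{k-1}-1$, be the complexification of the space of pure elements of $\alg_{k-1}$, and extend $\times$ to it bilinearly. Put $\zeta:=\alpha+\sqrt{-1}\,\beta$ and $\chi:=\xi+\sqrt{-1}\,\eta$. The first line says that $\zeta\times\chi=0$. The second says that $\chi$ is orthogonal to $\zeta$ for the Hermitian product. Since also $\zeta\times\zeta=0$, the complex linear map $y\longmapsto\zeta\times y$ has rank at most $m-2$.

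This rank condition defines a complex algebraic subset of $\CC^m$. The subset is proper, because for $\zeta=i$ the rank is $m-1$ by Lemma \ref{L:i}$(\mathrm i)$. Hence $\dim Z\le2m-2=2^k-4$. The reverse inequality is contained in Theorem \ref{T:CD}, so $(\mathrm a)$ is proved.

As to $(\mathrm b)$, the semialgebraic set $V+Z$ has dimension at most $2^k-1$. Choose $c\notin V+Z$. Then $c-\lambda\notin Z$ for every $\lambda\in V$, that is, $\sigma_L(cI_n)\cap V=\varnothing$.
\end{proof}

\begin{Rem}\label{R:complex}
In particular, left eigenvalues cannot always be found in a fixed copy of $\CC$. This is also true for $k=2,3$, where $\alg_k$ is a division algebra and $\sigma_L(cI_n)=\{c\}$.
\end{Rem}

\begin{Rem}
For fixed $k$ and $n$, the existence assertions of Theorem \ref{T:CD} are first order statements about the ordered field $\RR$. By Tarski's transfer principle (see \cite[Chapter 5]{BCR}), they hold for the algebras defined by \eqref{eq:CD} over any real closed field.
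\end{Rem}


\section{Left eigenvalues over real alternative algebras}\label{S:alt}

From now on we assume that
\begin{center}
\emph{$\alg$ is alternative, $N$ is its largest nilpotent ideal and $S:=\alg/N$.}
\end{center}
We start with the simple algebras over which eigenvalues always exist.

\begin{Lem}\label{L:simple}
Let $S'$ be one of the algebras listed in Theorem \ref{T:Zorn}, different from $\RR$, $M_2(\RR)$ and $\OO_s$. Then every square matrix over $S'$ has a left and a right eigenvalue.
\end{Lem}

\begin{proof}
If $S'$ is $M_m(\CC)$ or $\OO\otimes_\RR\CC$, then $\T_M$ is complex linear. It has an eigenvalue in the center $\CC1$, which is both a left and a right eigenvalue of $M$. The case $S'=\OO$ is covered by Theorem \ref{T:CD}.

There remain $M_m(\HH)$ with $m\geq1$, and $M_m(\RR)$ with $m\ge3$. For $h\in S^3\subset\HH$, define $\gamma(h)\in S'$ by
\[
\gamma(h):=hI_m\quad\text{in the first case},\qquad
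\gamma(h):=\begin{pmatrix}\Ad(h)&0\\0&I_{m-3}\end{pmatrix}\quad\text{in the second}.
\]
Let $g(h):=\Le_{\gamma(h)}$, acting on $E:=(S')^n$. In the first case $g$ comes from a Clifford system whose product is $-\Id$. In the second case $g$ is a direct sum of $mn$ copies of $\Ad$ and of a constant map. In both cases $\nu(g)\ne0$, by Lemma \ref{L:integrals}.

Let $\T\in\End(E)$. Extend $\gamma$ continuously to the unit ball by $\gamma(th):=t\gamma(h)$ for $0\le t\le1$. If $r$ is large, then $G(x):=\Le_{\gamma(x)}-r^{-1}\T$ satisfies \eqref{eq:Rouche}. By Proposition \ref{P:obstruction}, $r\gamma(x)\in\sigma_L(\T)$ for some $x$. Since $\T$ was arbitrary and $S'$ has an anti-automorphism, $\sigma_R(\T)$ is nonempty as well.
\end{proof}

We turn to the exceptional algebras. Let $P$ and $Q$ be the real $4\times4$ matrices of left multiplication by the quaternion units $i$ and $j$ on $\HH=\RR^4$. For an element $e$ of an algebra, with $f:=1-e$, we consider the matrix
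\begin{equation}\label{eq:M}
M(e):=eP+fQ=\begin{pmatrix}0&-e&-f&0\\ e&0&0&f\\ f&0&0&-e\\ 0&-f&e&0\end{pmatrix}.
\end{equation}

Suppose that $S=S_1\oplus\cdots\oplus S_r$, where each $S_a$ is $\RR$, $M_2(\RR)$ or $\OO_s$. If $S_a=\RR$, let $e_a$ be its unity. Otherwise, let $e_a\in S_a$ be the idempotent used in \eqref{eq:Peirce}. Put $e:=e_1+\cdots+e_r$. In order to handle the ideal $N$, we state the key step for all the linear maps on $S$ that preserve squares.

\begin{Lem}\label{L:Jordan}
Let $S$ and $e$ be as above, and let $W$ be a finite dimensional real vector space. Let $\rho:S\lra\End(W)$ be a linear map such that $\rho(1)=\Id$ and $\rho(x^2)=\rho(x)^2$ for all $x\in S$. Then, for every $\lambda\in S$, the operator
\[
\mathsf D:=\rho(e)\otimes P+\rho(1-e)\otimes Q-\rho(\lambda)\otimes I_4
\]
is invertible on $W\otimes\RR^4$.
\end{Lem}

\begin{proof}
By polarization,
\begin{equation}\label{eq:Jordan}
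\rho(xy+yx)=\rho(x)\rho(y)+\rho(y)\rho(x)\qquad\forall x,y\in S .
\end{equation}
Let $\Pi_a$ be the image under $\rho$ of the unity of $S_a$. The $\Pi_a$'s are projections whose sum is $\Id$. By \eqref{eq:Jordan} they anticommute, and hence $\Pi_a\Pi_b=0$ for $a\ne b$. If $x\in S_a$, then \eqref{eq:Jordan} gives $2\rho(x)=\Pi_a\rho(x)+\rho(x)\Pi_a$. Multiplying by $\Pi_a$ on the left and on the right, we get $\rho(x)=\Pi_a\rho(x)\Pi_a$. So $\mathsf D$ splits along $W=\bigoplus_a\Pi_aW$, and we may assume that $S$ is simple.

If $S=\RR$, then $\mathsf D=\Id\otimes(P-\lambda I_4)$ is invertible. Otherwise, decompose $\lambda$ as in \eqref{eq:Peirce}, with $w^2=s\in\RR$. Let $W_1$ be the range and $W_2$ the kernel of the projection $\rho(e)$, and let $\mathsf U:=\rho(w)$. Then
\[
\rho(e)\mathsf U+\mathsf U\rho(e)=\mathsf U,\qquad \mathsf U^2=s\,\Id .
\]
The first identity shows that $\mathsf U$ maps $W_1$ into $W_2$ and $W_2$ into $W_1$.

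We let $\mathsf U$ act on the first factor of $W\otimes\RR^4$ and $P,Q$ on the second, so that $\mathsf U$ commutes with $P$ and $Q$. Suppose that $\mathsf D(x+y)=0$, with $x\in W_1\otimes\RR^4$ and $y\in W_2\otimes\RR^4$. Separating the components, we obtain
\[
(P-\alpha)x=\mathsf Uy,\qquad (Q-\beta)y=\mathsf Ux .
\]
It follows that
\[
(Q-\beta)(P-\alpha)x=\mathsf U(Q-\beta)y=\mathsf U^2x=sx .
\]
But $(Q-\beta)(P-\alpha)-s$ is the matrix of left multiplication by the quaternion
\[
(j-\beta)(i-\alpha)-s=(\alpha\beta-s)-\beta i-\alpha j-ij ,
\]
which is not zero. Hence $x=0$. Since $Q-\beta$ is invertible, $y=0$ too.
\end{proof}

We can now give the classification.

\begin{Thm}\label{T:alt}
For a finite dimensional real alternative algebra $\alg$ with unity, these three conditions are equivalent.
\begin{itemize}
\item[$(\mathrm a)$] Every square matrix over $\alg$ has a left eigenvalue.
\item[$(\mathrm b)$] Every $4\times4$ matrix over $\alg$ has a left eigenvalue.
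\item[$(\mathrm c)$] Some simple quotient of $\alg$ is isomorphic to none of $\RR$, $M_2(\RR)$, $\OO_s$.
\end{itemize}
\end{Thm}

\begin{proof}
Condition $(\mathrm c)$ implies $(\mathrm a)$ by Theorem \ref{T:Zorn} and Lemmas \ref{L:simple} and \ref{L:quotient}. Obviously $(\mathrm a)$ implies $(\mathrm b)$.

Assume that $(\mathrm c)$ fails. Let $e\in S$ be as in Lemma \ref{L:Jordan} and let $\hat e\in\alg$ be any preimage of $e$. We claim that the matrix $M(\hat e)$ of \eqref{eq:M} has no left eigenvalue.

Define $N_0:=\alg$, and let $N_{q+1}$ be the span of the products $zx$ with $z\in N$ and $x\in N_q$. Each $N_q$ is a left ideal. This follows by induction from the identity
\[
a(zx)=(az)x+(za)x-z(ax),
\]
which holds because the associator is alternating. Consequently $N_{q+1}\subseteq N_q$, and $N_q=0$ for large $q$ since $N$ is nilpotent.

Left multiplication by $N$ vanishes on $W_q:=N_q/N_{q+1}$. Hence left multiplication induces a linear map $\rho_q:S\lra\End(W_q)$ with $\rho_q(1)=\Id$. The alternative law $x(xy)=x^2y$ gives $\rho_q(x^2)=\rho_q(x)^2$.

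Let $\lambda\in\alg$. On $\alg^4=\alg\otimes\RR^4$ we have
\[
\T_{M(\hat e)}-\Le_\lambda=\Le_{\hat e}\otimes P+\Le_{1-\hat e}\otimes Q-\Le_\lambda\otimes I_4 .
\]
This operator preserves every subspace $N_q\otimes\RR^4$. By Lemma \ref{L:Jordan}, it induces an invertible operator on every quotient $W_q\otimes\RR^4$. It is therefore invertible, and $\lambda\notin\sigma_L(M(\hat e))$. So $(\mathrm b)$ fails.
\end{proof}

Let $C\ell_{a,b}$ denote the real Clifford algebra with $a$ generators of square $+1$ and $b$ generators of square $-1$.

\begin{Cor}
Every square matrix over $C\ell_{a,b}$ has a left eigenvalue if and only if $(a,b)$ is not one of $(0,0)$, $(1,0)$, $(2,0)$, $(1,1)$, $(2,1)$.
\end{Cor}

\begin{proof}
The five algebras in the list are $\RR$, $\RR\oplus\RR$, $M_2(\RR)$, $M_2(\RR)$ and $M_2(\RR)\oplus M_2(\RR)$. The others with $a+b\le3$ are isomorphic to $\CC$, $\HH$, $M_2(\CC)$ or $\HH\oplus\HH$. For $a+b\ge4$, the simple quotients of $C\ell_{a,b}$ are associative and have dimension at least $8$.
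\end{proof}

\begin{Rem}
The order $4$ in condition $(\mathrm b)$ cannot be lowered, as the split quaternions show. View $M\in M_n(M_2(\RR))$ as a real matrix acting on $(\RR^2)^n$. Then $\lambda\in\sigma_L(M)$ if and only if $Mv=(\lambda v_1,\ldots,\lambda v_n)$ for some nonzero $v\in(\RR^2)^n$. For $n\le2$, we can choose $v_1,\ldots,v_n$ linearly independent and solve for $\lambda$. For $n=3$, the loop formed by three copies of a full rotation of the plane is nontrivial in $\pi_1(\GL(6,\RR))=\mathbb Z/2$. Hence $M-\mathrm{diag}(\lambda,\lambda,\lambda)$ cannot be invertible for all $\lambda\in\CC\subset M_2(\RR)$.
\end{Rem}

We close the section with what our methods give for right eigenvalues.

\begin{Prop}\label{P:right}
If some simple quotient of $\alg$ is different from $\RR$ and $\OO_s$, then every square matrix over $\alg$ has a right eigenvalue. If all the simple quotients are isomorphic to $\RR$, then some $2\times2$ matrix has none.
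\end{Prop}

\begin{proof}
By Lemmas \ref{L:quotient} and \ref{L:simple}, it is enough to prove the first assertion for $\alg=M_2(\RR)$. In this case $M$ is a real $2n\times2n$ matrix, so it has an invariant plane. If the columns of the $2n\times2$ matrix $v$ are a basis of this plane, then $Mv=v\lambda$ for some $\lambda\in M_2(\RR)$.

Suppose now that $S\cong\RR^r$. Every $\lambda\in\alg$ is then annihilated by a nonzero real polynomial with only real roots. By Artin's theorem that two elements of $\alg$ generate an associative subalgebra (see \cite{Sch}), the same polynomial annihilates $\Ri_\lambda$. Let $M:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The operators $\T_M$ and $\Ri_\lambda$ commute and have disjoint complex spectra, so $\T_M-\Ri_\lambda$ is invertible.
\end{proof}

We do not know whether every square matrix over $\OO_s$ has a right eigenvalue.


\section{Appendix}\label{S:app}

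Here we prove the three formulas of Lemma \ref{L:integrals}. We orient $S^p$ by declaring a tangent basis $v_1,\ldots,v_p$ at $x$ positive when $x,v_1,\ldots,v_p$ is a positive basis of $\RR^{p+1}$.

\medskip
\noindent$(\mathrm i)$ Put $\bar g(x):=x_0\Id-\sum_{a=1}^px_a\mathsf E_a$. The Clifford relations give, for all $u,v\in\RR^{p+1}$,
\begin{equation}\label{eq:Cl}
\bar g(u)g(v)+\bar g(v)g(u)=g(u)\bar g(v)+g(v)\bar g(u)=2\langle u,v\rangle\Id .
\end{equation}
In particular, $g(x)^{-1}=\bar g(x)$ on $S^p$. Let $x,v_1,\ldots,v_p$ be a positive orthonormal basis, and put
\[
\mathsf F_a:=\vartheta_x(v_a)=\bar g(x)g(v_a)=-\bar g(v_a)g(x).
\]
Then $\mathsf F_a\mathsf F_b=-\bar g(v_a)g(v_b)$, so distinct $\mathsf F_a$'s anticommute. It follows that
\[
\omega(g)(v_1,\ldots,v_p)=p!\,\tr(\mathsf F_1\cdots\mathsf F_p)=(-1)^{(p-1)/2}\,p!\,\Phi(x,v_1,\ldots,v_p),
\]
where $\Phi$ is the multilinear form
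\[
\Phi(u_0,\ldots,u_p):=\tr\big(\bar g(u_0)g(u_1)\bar g(u_2)g(u_3)\cdots\bar g(u_{p-1})g(u_p)\big).
\]
By \eqref{eq:Cl}, on orthonormal bases $\Phi$ changes sign when two adjacent arguments are exchanged. On such bases it therefore agrees with its antisymmetrization, which is a multiple of the determinant. Thus $\omega(g)(v_1,\ldots,v_p)$ has the same value for all positive orthonormal bases. For the standard basis we have $\mathsf F_a=\mathsf E_a$. Hence $\omega(g)$ equals $p!\,\tr(\mathsf E_1\cdots\mathsf E_p)$ times the volume form.

\medskip
\noindent$(\mathrm{ii})$ Since $\Ad$ is a group homomorphism, $\omega(\Ad)$ is left invariant on $S^3$. At the identity, $\vartheta(u)=\ad u$, where $(\ad u)y=uy-yu$. For the quaternion units $i$, $j$ and $ij$ we have $[\ad j,\ad(ij)]=2\ad i$ and $\tr((\ad i)^2)=-8$. Therefore
\[
\omega(\Ad)(i,j,ij)=3\tr\big(\ad i\,[\ad j,\ad(ij)]\big)=-48 .
\]

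\medskip
\noindent$(\mathrm{iii})$ This computation underlies the fundamental theorem of algebra of Eilenberg and Niven \cite{EiNi}. Write $x=\cos\phi+u\sin\phi$, with $0<\phi<\pi$ and $u\in S^{p-1}$ pure, where $p=3$ or $p=7$. Then $x^d=\cos(d\phi)+u\sin(d\phi)$. The volume form of $S^p$ is $\sin^{p-1}\phi\,\de\phi\wedge\vol_{S^{p-1}}$, and its pullback is $d\sin^{p-1}(d\phi)\,\de\phi\wedge\vol_{S^{p-1}}$. As $p-1$ is even,
\[
\int_0^\pi d\sin^{p-1}(d\phi)\,\de\phi=d\int_0^\pi\sin^{p-1}\phi\,\de\phi ,
\]
so the degree is $d$.


\end{document}
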